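\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\A{{\mathbf A}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[A dimension-free ACC for minimal log discrepancies]
{A dimension-free ACC for minimal log discrepancies
on varieties of bounded degree}
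\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Minimal log discrepancy, log canonical threshold,
ascending chain condition, strength, inversion of adjunction}

\begin{document}

\begin{abstract}
Shokurov's conjectures on log canonical thresholds and minimal log
discrepancies concern varieties of a fixed dimension. We show that for
varieties and ideals of bounded degree, no bound on the dimension is needed.
In this setting the log canonical thresholds form a discrete set, the
differences between the minimal log discrepancy and the dimension satisfy the
ascending chain condition, and klt singularities have bounded index.
The proofs rest on an exact formula that transfers these invariants
to a variety of bounded dimension.
\end{abstract}

\maketitle

\section{Introduction}

We work over the complex numbers. Let $X$ be a variety that is normal and
$\Q$-Gorenstein at a closed point $x$, and let $\fra=\prod_j\fra_j^{e_j}$ be an
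$\R$-ideal on $X$, that is, a formal product of nonzero ideals with
nonnegative real exponents. The singularities of the pair $(X,\fra)$ at $x$ are
measured by the log canonical threshold $\lct_x(X,\fra)$ and, more finely, by
the minimal log discrepancy $\mld_x(X,\fra)$.

Shokurov conjectured that both invariants satisfy the ascending chain condition
(ACC) when $\dim X$ is fixed and the exponents lie in a set that satisfies the
descending chain condition (DCC). For log canonical thresholds this was proved
on smooth and on locally complete intersection varieties by de Fernex, Ein and
Musta\c{t}\u{a} \cite{dFEM}, and in general by Hacon, M\textsuperscript{c}Kernan
and Xu \cite{HMX}. For minimal log discrepancies it is known, among other cases,
for surfaces \cite{Ale}, toric pairs \cite{Bor,Amb} and smooth threefolds
\cite{Kaw}; see also \cite{CL} for bounded families. In view of \cite{Sho} and of
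the recent preprint \cite{Lan}, the general case is what remains of Shokurov's
approach to the termination of flips.

We do not settle that conjecture here. Our results go in a different direction:
we let the dimension grow without bound, and we fix the degree instead. The
varieties in question then do not form a bounded family, and they can be far from
complete intersections.

The \emph{degree} of a closed subvariety $X\subseteq\A^N$ is the degree of its
closure in $\P^N$. An ideal on $X$ is \emph{generated in degree $\leq d$} if it
is generated by the restrictions of polynomials of degree $\leq d$, of which there
may be any number. We use the same words for an $\R$-ideal whose factors have
this property. In all the statements below, $N$ and $\dim X\geq 1$ are arbitrary.

\begin{theorem}\label{thm:lct}
For every $d$, the set
$$
\cT(d):=\left\{\lct_x(X,\fra)\ \middle|\
\begin{array}{l}
\deg X\leq d,\ \text{$X$ is log canonical at $x$},\\
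0\neq\fra\subseteq\frm_x\ \text{is generated in degree $\leq d$}
\end{array}\right\}
$$
has only finitely many elements in each bounded interval.
\end{theorem}

Replacing $X$ by $X\times\A^1$ raises minimal log discrepancies by one. The
quantity that can be compared across dimensions is therefore
$\mld_x(X,\fra)-\dim X$. Our main result concerns this difference.

\begin{theorem}\label{thm:mld}
For every $d$ and every DCC set $I\subset\R_{\geq 0}$, the set
$$
\cM(d,I):=\left\{\mld_x(X,\fra)-\dim X\ \middle|\
\begin{array}{l}
\deg X\leq d,\ \text{$(X,\fra)$ is log canonical at $x$},\\
\text{$\fra$ is generated in degree $\leq d$},\\
\text{the exponents of $\fra$ lie in $I$}
\end{array}\right\}
$$
satisfies the ascending chain condition. If $I$ is finite, then $\cM(d,I)$ has
only finitely many elements above any given real number.
\end{theorem}

We deduce both theorems from a more precise finiteness statement. Its third
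assertion is a dimension-free form, in bounded degree, of the boundedness
conjecture of Musta\c{t}\u{a} and Nakamura \cite{MN}. For
$e\in\R_{\geq0}^m$ we write $\fra^e=\prod_j\fra_j^{e_j}$.

\begin{theorem}\label{thm:finite}
Fix $d$ and $m$. Consider all varieties $X\subseteq\A^N$ of degree $\leq d$ that
are normal and $\Q$-Gorenstein at a point $x$, together with nonzero ideals
$\fra_1,\dots,\fra_m$, each generated by at most $m$ polynomials of degree $\leq d$.
\begin{enumerate}
\item[i)] There are only finitely many possibilities for the set
$P\subseteq\R^m_{\geq 0}$ of those $e$ for which $(X,\fra^e)$ is log canonical at $x$.
\item[ii)] There is a finite set of functions $\alpha-\sum_j\beta_je_j$, with
$\alpha\in\Q$ and with nonnegative integers $\beta_j$, such that
$\mld_x(X,\fra^e)-\dim X$ is given on $P$ by the minimum of some of them.
\item[iii)] There is $\ell=\ell(d,m)$ such that for every $e\in P$, some divisor $E$
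computing $\mld_x(X,\fra^e)$ has log discrepancy $A_X(E)\leq\dim X+\ell$.
\item[iv)] There is $r=r(d)\geq 1$ such that $rK_X$ is Cartier at $x$ whenever $X$ is
klt at $x$.
\end{enumerate}
\end{theorem}

The reduction to bounded dimension behind these results does not require the
equations themselves to have bounded degree. They only have to be expressible in
terms of boundedly many polynomials of bounded degree. We say that
$X\subseteq\A^N$ and finitely many nonzero ideals $\fra_j$ on $X$ are \emph{of
type $(m,d)$} if there is a subalgebra $S\subseteq\C[x_1,\dots,x_N]$, generated by
$m$ polynomials of degree $\leq d$, such that $X$ is an irreducible component of
the zero-locus of a subset of $S$, and each $\fra_j$ is generated by elements of
$S$. For instance, every subvariety of $\A^m$, with arbitrary ideals on it, is of
type $(m,1)$.

\begin{theorem}\label{thm:reduction}
For every $m$ and $d$ there is $N_0$ with the following property. Let $X$ and the
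$\fra_j$ be of type $(m,d)$, with $X$ normal and $\Q$-Gorenstein at $x$. Then
there are a variety $Z\subseteq\A^{N_0}$, normal and $\Q$-Gorenstein at the
origin, and ideals $\frc_j$ on $Z$, such that
$$
\mld_x(X,\fra^e)-\dim X=\mld_0(Z,\frc^e)-\dim Z\quad\text{for all $e$}.
$$
In particular, one of the two pairs is log canonical at the given point if and
only if the other is. Moreover, $K_X$ and $K_Z$ have the same index at these points.
\end{theorem}

Together with \cite{HMX}, this gives the following.

\begin{corollary}\label{cor:acc}
For every $m$ and $d$, the thresholds $\lct_x(X,\fra)$, where $X$ is log canonical
at $x$, $\fra\subseteq\frm_x$ is an ideal, and $(X,\fra)$ is of type $(m,d)$ and of
any dimension, satisfy the ascending chain condition.
\end{corollary}

Our starting point is the theorem on small subalgebras, by which Ananyan and
Hochster \cite{AH} proved Stillman's conjecture. It lets us write $X=g^{-1}(Y)$,
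where $g\colon\A^N\to\A^s$ is given by boundedly many forms whose common
zero-locus is smooth outside a set of large codimension. This method has given
dimension-free bounds for many algebraic invariants, see for example \cite{ESS}.
The observation that the fibers of such maps have mild singularities is due to
Kazhdan and Ziegler \cite{KZ}; we give a short proof of the version we need.

The map $g$ is in general singular at $x$, and the minimal log discrepancy of $X$
is not obtained from that of $Y$ by adding the relative dimension. The key point
is that it is nevertheless determined by $Y$. If the components of $g$ have
degrees $d_1,\dots,d_s$, and $\fra$ is the pull-back of an $\R$-ideal $\frb$ on
$Y$, then we prove that
\begin{equation}\label{eq:formula}
\mld_0(X,\fra)=N-\sum_{k=1}^sd_k+
\inf\{A_{Y,\frb}(u)\mid u(w_k)\geq d_k\ \text{for all $k$}\}.
\end{equation}
Here $w_1,\dots,w_s$ are the coordinates on $\A^s$, and $u$ runs over the
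divisorial valuations of $Y$. As in \cite{dFEM}, the passage between a singular
variety and a smooth ambient space goes through Inversion of Adjunction. We apply
it after a base change to a resolution, so $X$ need not be a complete
intersection.

\section{Generalities on minimal log discrepancies}

By a \emph{divisorial valuation} of a variety $X$ we mean a valuation
$v=q\cdot\ord_E$, where $E$ is a prime divisor over $X$ and $q$ is a positive
integer. If $X$ is normal and $\Q$-Gorenstein along the generic point of the
center of $v$, and $E$ lies on a smooth model $X'$, we put
$$
A_X(v)=q\cdot(1+\ord_E(K_{X'/X})),\qquad
A_{X,\fra}(v)=A_X(v)-\sum_je_jv(\fra_j).
$$
We define $\mld_x(X,\fra)$ as the infimum of $A_{X,\fra}(v)$ over the divisorial
valuations with center $x$. It is $-\infty$ precisely when the pair is not log
canonical at $x$. Otherwise it is attained by some $\ord_E$, and we say that $E$
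\emph{computes} it. We refer to \cite{KM} and \cite{Laz} for the basic theory.

We will repeatedly use the following computation. Let $X'\to X$ be a birational
morphism from a smooth variety, and let $D=\sum_iD_i$ be a simple normal crossings
divisor that contains the exceptional divisors, such that each
$\fra_j\cdot\cO_{X'}$ is the ideal of a divisor supported on $D$. If $v$ has a
center on $X'$, then
\begin{equation}\label{eq:retraction}
A_{X,\fra}(v)=A_{X',D}(v)+\sum_iv(D_i)\,A_{X,\fra}(\ord_{D_i}).
\end{equation}
The first term on the right is nonnegative. It vanishes for the monomial valuation
with weights $v(D_i)$ along the smallest stratum of $D$ that contains the center of
$v$. This monomial valuation takes the same values as $v$ on the $\fra_j$.

The first lemma lets us bound the number of generators of the ideals.

\begin{lemma}\label{lem:generators}
Let $X$ be affine, and let each $\fra_j$ be generated by a finite-dimensional
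vector space $V_j$. Let $\fra'_j$ be generated by $m$ general elements of $V_j$. If
$e_j\leq m$ for all $j$, then $\mld_x(X,\fra^e)=\mld_x(X,(\fra')^e)$.
\end{lemma}

\begin{proof}
Since $\fra_j'\subseteq\fra_j$, the inequality $\geq$ is clear, and we may assume
that $(X,\fra^e)$ is log canonical. Take a log resolution $(X',D)$ of $\frm_x$ and
the $\fra_j$, and write $\fra_j\cdot\cO_{X'}=\cO(-F_j)$. By Bertini's theorem, the
chosen elements of $V_j$ have divisors $F_j+H_{j1},\dots,F_j+H_{jm}$, where
$D+\sum_{j,k}H_{jk}$ is reduced with simple normal crossings. Hence for every $v$
with center $x$ we have
$$
A_{X',D}(v)\geq\sum_{j,k}v(H_{jk})\geq\sum_je_j\bigl(v(\fra'_j)-v(\fra_j)\bigr).
$$
By \eqref{eq:retraction}, it follows that
$A_{X,(\fra')^e}(v)\geq\sum_iv(D_i)A_{X,\fra^e}(\ord_{D_i})$. All the terms of this
sum are nonnegative, and $v(D_i)\geq 1$ for some $D_i$ with center $x$. The sum is
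therefore at least $\mld_x(X,\fra^e)$.
\end{proof}

The second lemma compares the valuations of $X$ with those of $X\times\A^1$. We
denote the coordinate on $\A^1$ by $t$.

\begin{lemma}\label{lem:line}
Let $X$ be normal and $\Q$-Gorenstein at $x$.
\begin{enumerate}
\item[i)] Every divisorial valuation $v$ of $X$ with center $x$ extends to a
divisorial valuation $\widetilde v$ of $X\times\A^1$ with $\widetilde v(t)=1$ and
$A_{X\times\A^1}(\widetilde v)=A_X(v)+1$.
\item[ii)] If $\widetilde v$ is a divisorial valuation of $X\times\A^1$ with center
$(x,0)$ and $\widetilde v(t)=1$, then its restriction $v$ to $\C(X)$ is divisorial,
and $A_X(v)+1\leq A_{X\times\A^1}(\widetilde v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of a divisorial valuation to a subfield is either trivial or
divisorial. In ii) it is positive on $\frm_x$, hence nontrivial. In both cases we
can thus write $v=q\cdot\ord_E$, with $E$ on a smooth model $X'$. Over the generic
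point of $E$, the divisor $D=E\times\A^1+X'\times\{0\}$ has simple normal
crossings. For every divisorial extension $\widetilde v$ of $v$ with
$\widetilde v(t)=1$, formula \eqref{eq:retraction} gives
$$
A_{X\times\A^1}(\widetilde v)=A_{X'\times\A^1,D}(\widetilde v)+A_X(v)+1.
$$
This proves ii). For i), take the monomial valuation with weights $(q,1)$.
\end{proof}

\section{Forms of large strength}

In this section we fix $d\geq 1$ and put $R=\C[x_1,\dots,x_N]$. A sequence of forms
of positive degrees has \emph{collective strength $>b$} if no nontrivial linear
combination of members of the same degree is a sum of at most $b$ products of
forms of lower degree. The empty sum is allowed, so such forms are linearly
independent. We will use the following result.

\begin{theorem}[Ananyan--Hochster, {\cite[Theorem~A]{AH}}]\label{thm:AH}
For every $d$, $s$ and $\eta$ there is $b$, independent of $N$, with the following
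property. If $g_1,\dots,g_s\in R$ are forms of positive degrees $\leq d$ and of
collective strength $>b$, then they form a regular sequence, and the scheme
$V(g_1,\dots,g_s)$ is smooth outside a closed subset of codimension $\geq\eta$.
\end{theorem}

\begin{definition}
A map $g=(g_1,\dots,g_s)\colon\A^N\to\A^s$ is \emph{admissible} if the $g_k$ are a
regular sequence of forms of positive degrees $d_k\leq d$, and the locus $\Sigma$
where $g$ is not smooth is either empty or of codimension at least $(d+1)s+2$ in
$\A^N$.
\end{definition}

The required codimension grows with $s$. The regularization procedure of
\cite{Sch} and \cite{AH} allows for this.

\begin{proposition}\label{prop:regularization}
For every $m$ and $d$ there is $s_0$, independent of $N$, such that any $m$
polynomials of degree $\leq d$ in $R$ lie in $\C[g_1,\dots,g_s]$ for some admissible
map $g$ with $s\leq s_0$.
\end{proposition}

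\begin{proof}
Let $b(s)$ be the number given by Theorem~\ref{thm:AH} for $\eta=(d+1)s+2$. We start
with the list of the homogeneous components of positive degree of the given
polynomials. Suppose that the current list has $s$ members, and that its collective
strength is not $>b(s)$. Then we can remove one member and add at most $2b(s)$
forms of lower degree, in such a way that the algebra generated by the list does
not shrink.

Let $\delta_i$ be the number of members of degree $i$. Each step lowers the vector
$(\delta_d,\dots,\delta_1)$ in the lexicographic order. There are finitely many
possible initial vectors, and each vector has finitely many possible successors. By
K\"onig's lemma, the process stops with a list whose length $s$ is bounded in terms
of $m$ and $d$.

The final list is a regular sequence by Theorem~\ref{thm:AH}. If $\Sigma$ is
nonempty, then it is a cone, and its intersection with $V(g_1,\dots,g_s)$ is the
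singular locus of this scheme. This intersection has dimension $\leq N-s-\eta$,
hence $\dim\Sigma\leq N-\eta$.
\end{proof}

The next lemma is a familiar consequence of Nadel Vanishing; compare
\cite{dFEM0}.

\begin{lemma}\label{lem:nadel}
If $\fra\subseteq R$ is a nonzero ideal generated in degree $\leq d$, then every
irreducible component of the non-klt locus of $(\A^N,\fra^c)$ has codimension at
most $cd$.
\end{lemma}

\begin{proof}
Consider a component of codimension $q$. After restricting to a general affine
subspace of dimension $q$, we may assume that $N=q$ and that the component is a
point. Extend $\fra$ to an ideal $\overline\fra$ on $\P^q$ generated by forms of
degree $d$, and put $n=\lfloor cd\rfloor-q$. Nadel Vanishing gives
$H^1(\P^q,\cO(n)\otimes\cJ(\overline\fra^{\,c}))=0$. Since the zero-locus of this
multiplier ideal has an isolated point, $\cO(n)$ has a nonzero section. Therefore
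$n\geq 0$.
\end{proof}

\begin{proposition}\label{prop:admissible}
Let $g\colon\A^N\to\A^s$ be admissible.
\begin{enumerate}
\item[i)] The map $g$ is faithfully flat, with normal and irreducible fibers.
\item[ii)] Let $Y'\to\A^s$ be a morphism from a smooth variety, and let
$h\colon X'\to Y'$ be the base change of $g$. Then $X'$ is a normal, locally
complete intersection variety. For every reduced simple normal crossings divisor
$D$ on $Y'$, the pair $(X',h^*D)$ is log canonical.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Sigma=\emptyset$, then all the $g_k$ are linear and the assertions are clear.
We thus assume that $\Sigma\neq\emptyset$, so that $N\geq s+2$.

Since the $g_k$ are a regular sequence of forms, $R$ is a free module over
$\C[g_1,\dots,g_s]$. Every fiber of $g$ is a complete intersection that is smooth in
codimension one, hence normal. Its closure in $\P^N$ is defined by equations of the
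form $g_k=c_kx_0^{d_k}$. This is again a complete intersection, and it is smooth at
the smooth points of its hyperplane section at infinity. It is therefore normal and
connected, hence irreducible. This proves i), as well as the first assertion in ii).

Let $\fra=(g_1,\dots,g_s)$. For $c<s$, the non-klt locus of $(\A^N,\fra^c)$ is
contained in $\Sigma$. As $\codim\Sigma>sd$, this locus is empty by
Lemma~\ref{lem:nadel}. Hence $(\A^N,\fra^s)$ is log canonical. For $p\in\A^N$, let
$\fra_p$ be the ideal of the fiber of $g$ through $p$. By homogeneity,
$\lct_{\lambda p}(\fra_{\lambda p})$ is independent of $\lambda\in\C^*$. Letting
$\lambda$ go to zero and using the semicontinuity of log canonical thresholds, we
get $\lct_p(\fra_p)\geq s$.

Let $\frc$ be the ideal of $X'$ in $Y'\times\A^N$, and consider a point
$(y,p)\in X'$. Enlarge $D$ near $y$ to the divisor $D^+$ of a full system of local
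coordinates. Applying Inversion of Adjunction successively to the components of
$D^+$, we deduce from $\lct_p(\fra_p)\geq s$ that
$(Y'\times\A^N,D^+\times\A^N,\frc^s)$ is log canonical at $(y,p)$. Since $X'$ is a
normal, locally complete intersection subvariety of codimension $s$, it follows
from \cite[Corollary~3.2]{EM} that $(X',h^*D)$ is log canonical at this point.
\end{proof}

\section{Log discrepancies under admissible maps}

We fix an admissible map $g\colon\A^N\to\A^s$, and we put
$$
\kappa=N-(d_1+\dots+d_s).
$$
Let $Y\subseteq\A^s$ be a closed subvariety of positive dimension that contains the
origin. By Proposition~\ref{prop:admissible}, the scheme $X=g^{-1}(Y)$ is a variety,
of dimension $\dim Y+N-s$. Let $\frb_j$ be finitely many nonzero ideals on $Y$, and
put $\fra_j=\frb_j\cdot\cO_X$.

The relative dualizing sheaf of $g$ is generated by
$$
\frac{dx}{dw}=(dx_1\wedge\dots\wedge dx_N)\otimes(dw_1\wedge\dots\wedge dw_s)^{-1},
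$$
and its formation commutes with base change.

\begin{lemma}\label{lem:descent}
The variety $X$ is normal and $\Q$-Gorenstein at the origin if and only if $Y$ is.
In this case $K_X$ and $K_Y$ have the same index at the origin, and if $X$ is klt
there, then so is $Y$.
\end{lemma}

\begin{proof}
The map $X\to Y$ is flat with normal fibers, so normality ascends and descends.
Over the normal locus we have $\cO(rK_X)\simeq g^*\cO(rK_Y)$ for every $r$, since the
two sheaves are reflexive and agree over the smooth locus of $Y$. By faithful
flatness, $\cO(rK_X)$ is invertible at the origin if and only if $\cO(rK_Y)$ is.

If $F$ is a prime divisor on a resolution $Y'$ of $Y$, then its inverse image in
$Y'\times_YX$ is a prime divisor over $X$ with the same log discrepancy. Its center
is the inverse image of the center of $F$. This gives the last assertion.
\end{proof}

For the rest of this discussion we assume that the equivalent conditions in the
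lemma hold. We say that a divisorial valuation $u$ of $Y$ is \emph{deep} if
$u(w_k)\geq d_k$ for all $k$, with the convention $u(0)=\infty$. Deep valuations are
centered at the origin, and every divisorial valuation centered at the origin has a
deep multiple.

\begin{theorem}\label{thm:transfer}
With the above notation, the following hold.
\begin{enumerate}
\item[i)] For every divisorial valuation $v$ of $X$ centered at the origin, there is
a deep valuation $u$ of $Y$ with $u(\frb_j)=v(\fra_j)$ for all $j$ and
$A_Y(u)+\kappa\leq A_X(v)$.
\item[ii)] For every deep valuation $u$ of $Y$, there is a divisorial valuation $v$ of
$X$ centered at the origin with $v(\fra_j)=u(\frb_j)$ for all $j$ and
$A_X(v)\leq A_Y(u)+\kappa$.
\end{enumerate}
In particular, formula \eqref{eq:formula} holds for all exponents, and $(X,\fra^e)$
is log canonical at the origin if and only if $(Y,\frb^e)$ is.
\end{theorem}

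\begin{proof}
We replace $Y$ by a normal and $\Q$-Gorenstein neighborhood of the origin, and $X$ by
its inverse image. The idea is to pass to $X\times\A^1$ and to substitute
$$
x_i=ty_i,\qquad w_k=t^{d_k}z_k.
$$
Since the $g_k$ are homogeneous, the relations $w_k=g_k(x)$ become $z_k=g_k(y)$. The
same map $g$ thus reappears in the new coordinates.

More precisely, let $Y^\sharp\to Y\times\A^1$ be the affine birational morphism
obtained by adjoining the functions $z_k=w_k/t^{d_k}$. It is an isomorphism over
$t\neq0$, and it maps the locus $t=0$ to the origin. Let $X^\sharp\to Y^\sharp$ be the
base change of $g$ along $(z_1,\dots,z_s)\colon Y^\sharp\to\A^s$. By
Proposition~\ref{prop:admissible}, $X^\sharp$ is a variety. The substitution gives a
morphism $X^\sharp\to X\times\A^1$ that is an isomorphism over $t\neq 0$, and
$X^\sharp$ is obtained from $X\times\A^1$ by adjoining the functions $y_i=x_i/t$.

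Let $Y'\to Y^\sharp$ be a proper birational morphism, with $Y'$ smooth and carrying a
simple normal crossings divisor $D=\sum_iD_i$. We require that $D$ contain the
support of $\Div(t)$ and the exceptional divisors over $Y\times\A^1$, and that each
$\frb_j\cdot\cO_{Y'}$ be the ideal of a divisor supported on $D$. Let
$h\colon X'\to Y'$ be the base change of $g$. The relative dualizing sheaf of $h$ is
generated by $dy/dz$, and over $t\neq0$ we have $dx/dw=t^{\kappa}\,dy/dz$. Therefore
$$
K_{X'/X\times\A^1}=h^*\bigl(K_{Y'/Y\times\A^1}+\kappa\Div(t)\bigr).
$$
It follows that every divisorial valuation $\widetilde v$ with a center on $X'$
satisfies
\begin{equation}\label{eq:key}
A_{X\times\A^1}(\widetilde v)=A_{X',h^*D}(\widetilde v)
+\sum_i\widetilde v(h^*D_i)\,A_{Y\times\A^1}(\ord_{D_i})+\kappa\,\widetilde v(t).
\end{equation}

To prove i), extend $v$ to $\widetilde v$ as in Lemma~\ref{lem:line}. Since
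$v(x_i)\geq1=\widetilde v(t)$, the valuation $\widetilde v$ has a center on
$X^\sharp$, hence also on $X'$. Let $\widetilde u$ be the monomial valuation on $Y'$
with weights $\widetilde v(h^*D_i)$, along the smallest stratum of $D$ that contains
the image of this center. The weights are integers because the $h^*D_i$ are Cartier.
We have $\widetilde u(t)=1$ and $\widetilde u(\frb_j)=v(\fra_j)$. We also have
$\widetilde u(w_k)\geq d_k$, since $z_k$ is regular on $Y'$.

By Proposition~\ref{prop:admissible}, the first term on the right of \eqref{eq:key}
is nonnegative. Hence
$$
A_X(v)+1\geq A_{Y\times\A^1}(\widetilde u)+\kappa.
$$
By Lemma~\ref{lem:line}, the restriction $u$ of $\widetilde u$ to $\C(Y)$ has the
required properties.

To prove ii), extend $u$ to $\widetilde u$ as in Lemma~\ref{lem:line}. Since $u$ is
deep, $\widetilde u$ has a center on $Y^\sharp$. Since $\widetilde u(t)=1$, it is the
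order of vanishing along a prime divisor. We choose $Y'$ so that this divisor is a
component $D_1$ of $D$. The fibers of $h$ are reduced and irreducible, so $h^*D_1$ is
a prime divisor. The corresponding valuation $\widetilde v$ restricts to
$\widetilde u$, and it is centered at the origin of $X\times\A^1$ because
$x_i=ty_i$. Formula \eqref{eq:key} gives
$$
A_{X\times\A^1}(\widetilde v)=A_Y(u)+1+\kappa.
$$
By Lemma~\ref{lem:line}, we can take for $v$ the restriction of $\widetilde v$ to
$\C(X)$.

Formula \eqref{eq:formula} follows from i) and ii). Its right-hand side is $-\infty$
if and only if $(Y,\frb^e)$ is not log canonical at the origin, since every
divisorial valuation centered there has a deep multiple.
\end{proof}

\begin{remark}
The restriction to deep valuations cannot be dropped. Let $Y\subset\A^4$ be defined
by $w_1w_2=w_3w_4$, and suppose that all the $g_k$ are quadrics. Then $\kappa=N-8$ and
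$\mld_0(Y)=2$, while the smallest log discrepancy of a deep valuation is $4$.
Formula \eqref{eq:formula} gives $\mld_0(X)=N-4$, the value obtained by blowing up
the vertex of the quartic cone $X$.
\end{remark}

We can now prove the reduction to bounded dimension.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
After a translation, $x$ is the origin. We add to the generators of $S$ a linear
form that is nonconstant on $X$. By Proposition~\ref{prop:regularization}, we have
$S\subseteq\C[g_1,\dots,g_s]$ for an admissible map $g$, with $s$ bounded in terms of
$m$ and $d$. Then $X$ is an irreducible component of $g^{-1}(W)$ for a closed subset
$W\subseteq\A^s$. Since inverse images of subvarieties are subvarieties, we have
$X=g^{-1}(Y)$ for an irreducible component $Y$ of $W$. The extra linear form ensures
that $\dim Y\geq 1$. Each $\fra_j$ is the pull-back of a nonzero ideal $\frb_j$ on $Y$.

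By Lemma~\ref{lem:descent} and Theorem~\ref{thm:transfer}, we have
\begin{equation}\label{eq:stable}
\mld_0(X,\fra^e)-\dim X=-\dim Y-\sum_{k=1}^s(d_k-1)
+\inf_{u\ \mathrm{deep}}A_{Y,\frb^e}(u).
\end{equation}
The right-hand side depends on $g$ only through the degrees $d_k$.

Put $\eta=(d+1)s+2$, and take $s$ disjoint sets of $\eta$ variables. Let $g'_k$ be the
sum of the $d_k$-th powers of the variables in the $k$-th set. The map
$g'\colon\A^{s\eta}\to\A^s$ is admissible. We take $Z=(g')^{-1}(Y)$ and
$\frc_j=\frb_j\cdot\cO_Z$, and we conclude by applying \eqref{eq:stable} and
Lemma~\ref{lem:descent} to $g'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:acc}]
By Theorem~\ref{thm:reduction}, each of these numbers is the log canonical threshold
of an ideal on a log canonical variety of dimension at most $N_0$. It is enough to
exclude bounded strictly increasing sequences, since such thresholds are at most
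$N_0$. If $f$ is a product of $N_0+1$ general linear combinations of generators of
the ideal, then the threshold of the ideal is $N_0+1$ times that of $f$. The
assertion now follows from \cite[Theorem~1.1]{HMX}, by which the log canonical
thresholds of effective Cartier divisors on log canonical varieties of bounded
dimension satisfy the ascending chain condition.
\end{proof}

\section{Varieties of bounded degree}

When the degrees are bounded, the varieties $Y$ constructed above form a bounded
family. We first record what this implies for their resolutions.

Let $Y\subseteq\A^s$ be a subvariety that is normal and $\Q$-Gorenstein at the
origin, with nonzero ideals $\frb_1,\dots,\frb_m$. Let $\pi\colon Y'\to Y$ be a
projective log resolution of the $\frb_j$ and of those $w_k$ that are nonzero on $Y$,
with simple normal crossings divisor $D$. Consider the components $D_i$ of $D$ whose
image contains the origin. The \emph{numerical data} of $\pi$ consist of the numbers
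$$
A_Y(\ord_{D_i}),\qquad \ord_{D_i}(\frb_j),\qquad \ord_{D_i}(w_k),
$$
together with the list of those sets of the $D_i$ that have nonempty intersection.

\begin{lemma}\label{lem:bounded}
Suppose that $Y$ and the $\frb_j$ vary in a family of finite type. For the members
that are normal and $\Q$-Gorenstein at the origin, one can choose $\pi$ so that only
finitely many numerical data occur. For the members that are klt at the origin, the
index of $K_Y$ at this point is bounded.
\end{lemma}

\begin{proof}
By Noetherian induction, we may replace the base by any variety that maps dominantly
and generically finitely to one of its components. Spreading out a log resolution of
the geometric generic fiber, we obtain a simultaneous log resolution. We may assume
that the $D_i$ and their images form flat families of varieties, with constant
incidence relations among them and with the origin. We may also assume that all the
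numerical data are constant, except perhaps for the log discrepancies. These need a
separate argument, since the $\Q$-Gorenstein members need not form a constructible
set.

Let $W$ be the image of an exceptional $D_i$ on the geometric generic fiber. We apply
the Negativity Lemma \cite[Lemma~3.39]{KM} to the normalization of $Y$, over the
generic point of $W$. It shows that no nonzero linear combination of the divisors
with image $W$ is numerically trivial on the fiber of $\pi$ over that point. Choose
finitely many curves in this fiber that distinguish all such combinations. After
shrinking the base, they give on each member of the family some families of
$\pi$-contracted curves $C$, lying over dense open subsets of $W$, with constant
intersection numbers $K_{Y'}\cdot C$ and $D_i\cdot C$.

Suppose that a member is normal and $\Q$-Gorenstein near the origin. Since $0\in W$, a
general curve $C$ in each of these families lies over this neighborhood. Therefore
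$$
K_{Y'}\cdot C=\sum_{\pi(D_i)\supseteq W}\bigl(A_Y(\ord_{D_i})-1\bigr)\,D_i\cdot C.
$$
These equations determine the log discrepancies of the divisors with image $W$ from
those of the divisors with larger image. The divisors that are not exceptional have
log discrepancy one. By descending induction on $\dim W$, all the log discrepancies
are independent of the member.

For the last assertion, consider the smooth locus of the intersection of $Y$ with a
small ball around the origin. By semialgebraic triviality \cite{Har}, it has only
finitely many homeomorphism types as $Y$ varies. If $Y$ is klt at the origin, then
its fundamental group is finite by \cite{Bra}, hence of bounded order. The index one
cover gives a connected \'etale cover of this space, whose degree is the index of
$K_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume that $x$ is the origin. We may also assume that $X$ spans $\A^N$, in
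which case $c=\codim X$ is at most $d-1$. Let $n=\dim X$, and choose general linear
coordinates. For $1\leq i\leq c$, the image of $X$ under the projection to the
coordinates $x_1,\dots,x_n,x_{n+i}$ is a hypersurface. Its equation $f_i$ has degree
$\leq d$ and is monic in $x_{n+i}$. The set $V(f_1,\dots,f_c)$ is finite over $\A^n$,
so $X$ is one of its irreducible components. Hence $X$ and the $\fra_j$ are of type
$(d+m^2,d)$.

We construct $g$, $Y$ and the $\frb_j$ as in the proof of
Theorem~\ref{thm:reduction}. The $g_k$ are algebraically independent forms, so a
polynomial of degree $\leq d$ in $\C[g_1,\dots,g_s]$ has degree $\leq d$ also as a
polynomial in the $g_k$. Thus $Y$ is a component of a closed subset of $\A^s$ defined
in degree $\leq d$, and the $\frb_j$ are generated in degree $\leq d$. Since $s$ is
bounded, these data belong to a family of finite type. Assertion iv) now follows
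from Lemmas~\ref{lem:descent} and \ref{lem:bounded}, applied with no ideals. For the
other assertions we may fix $s$, the degrees $d_k$, the dimension of $Y$ and, by
Lemma~\ref{lem:bounded}, the numerical data of $\pi$.

Put $a_i(e)=A_Y(\ord_{D_i})-\sum_je_j\ord_{D_i}(\frb_j)$. By
Theorem~\ref{thm:transfer}, the set $P$ is defined by the inequalities
$a_i(e)\geq 0$. This proves i).

By \eqref{eq:retraction}, the infimum in \eqref{eq:stable} can be taken over the
monomial valuations. It is therefore the infimum of $\sum_i\nu_ia_i(e)$, where $\nu$
runs over the vectors of nonnegative integers such that
$$
\bigcap_{\nu_i>0}D_i\neq\emptyset
\qquad\text{and}\qquad
\sum_i\nu_i\ord_{D_i}(w_k)\geq d_k\quad\text{whenever $w_k\vert_Y\neq0$}.
$$
These conditions are preserved when each $\nu_i$ is replaced by $\min\{\nu_i,d\}$. For
$e\in P$, this replacement does not increase the sum. We may thus restrict to the
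finitely many vectors with all $\nu_i\leq d$, which proves ii).

Finally, let $u$ be the valuation given by such a vector at which the minimum is
attained. Then $A_Y(u)$ is bounded in terms of $d$ and $m$. The valuation
$v=q\cdot\ord_E$ given by Theorem~\ref{thm:transfer}\,ii) satisfies
$A_{X,\fra^e}(v)\leq\mld_0(X,\fra^e)$. Since the pair is log canonical at the origin,
$E$ computes the minimal log discrepancy, and
$$
A_X(E)\leq A_X(v)\leq A_Y(u)+\kappa\leq A_Y(u)+\dim X.
$$
This proves iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lct}]
Fix an integer $m\geq1$, and suppose that $\lct_x(X,\fra)<m$. By
Lemma~\ref{lem:generators}, the threshold does not change when we replace $\fra$ by
the ideal generated by $m$ general linear combinations of its generators of degree
$\leq d$. By Theorem~\ref{thm:finite}\,i), it therefore takes only finitely many
values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mld}]
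Fix a real number $C$, and consider the pairs for which
$\mld_x(X,\fra)-\dim X\geq -C$. We discard the factors of $\fra$ that have exponent
zero or do not vanish at $x$. The variety $X$ is log canonical at $x$. By
Theorem~\ref{thm:finite}\,iii), applied with no ideals, there is a divisor $E$ with
center $x$ such that $A_X(E)\leq\dim X+\ell$, where $\ell$ depends only on $d$. Since
$\ord_E(\fra_j)\geq1$ for all $j$, we obtain
$$
\sum_je_j\leq C+\ell.
$$
The positive elements of $I$ are bounded away from zero. Hence both the number of
factors of $\fra$ and their exponents are at most some integer $m=m(d,I,C)$.

By Lemma~\ref{lem:generators}, we may assume that each $\fra_j$ has at most $m$
generators. Theorem~\ref{thm:finite}\,ii) then gives
$$
\mld_x(X,\fra)-\dim X=\alpha-\sum_{j=1}^m\beta_je_j,
$$
where $e_j\in I\cup\{0\}$, all $\beta_j\geq 0$, and $(\alpha,\beta_1,\dots,\beta_m)$
lies in a fixed finite set. The numbers of this form satisfy the ascending chain
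condition, and there are only finitely many of them when $I$ is finite. Since $C$ is
arbitrary, this completes the proof.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:lct}, the bound on the degree cannot be replaced by a bound on
the multiplicity. The double points $x_1^2+x_2^4+\dots+x_N^{2^N}$ have log canonical
thresholds $1-2^{-N}$, which form a strictly increasing sequence.
\end{remark}

\end{document}
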